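\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Leb{{\mathcal L}}
\def\O{\Omega}
\def\one{{\bf 1}}
\def\qed{\hspace*{\fill}$\square$}

\begin{document}
\title{On Kohler-Jobin's inequality for torsional rigidity and the Dirichlet heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\O$ be an open set in $\R^m$ with Dirichlet heat kernel $p_\O$, and let $B$ be the centred ball with the same torsional rigidity. We prove that
$$\int_t^\infty dr\iint_{\O\times\O}p_\O(x,y;r)g(x)f(y)\le\int_t^\infty dr\iint_{B\times B}p_B(x,y;r)g^\sharp(x)f^\sharp(y)$$
for all $t\ge0$ and all $f,g\ge 0$, where $\sharp$ denotes symmetric decreasing rearrangement. Thus Talenti's comparison of concentrations remains true when the ball of equal measure is replaced by the smaller ball $B$. Moreover, for given torsional rigidity, the ball maximises the integral of every moment of order greater than $1$ of the Brownian exit time. The inequality holds for all L\'evy processes with symmetric decreasing densities, and for non-self-adjoint elliptic operators with incompressible drift. In each case it contains an inequality of Kohler-Jobin type.

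\vskip 0.5truecm
\noindent
{\it AMS} 2020 {\it subject classifications.} 35K08, 35B51, 35P15, 49Q10, 60G51.\\
{\it Key words and phrases.} Torsional rigidity, heat kernel, rearrangement, exit time
\end{abstract}

\section{Introduction}\label{sec1}

Let $\O$ be a non-empty open set in $\R^m$ with Dirichlet heat kernel $p_\O(x,y;t)$. Its heat content and its torsional rigidity are
\begin{equation*}
H_\O(t)=\int_\O dx\int_\O dy\,p_\O(x,y;t),\qquad T(\O)=\int_0^\infty H_\O(t)\,dt .
\end{equation*}
If the Lebesgue measure $|\O|$ is finite, then $T(\O)=\int_\O v_\O$, where $v_\O\in H_0^1(\O)$ solves $-\Delta v_\O=1$. In that case two classical inequalities locate the first eigenvalue $\lambda_1(\O)$ of the Dirichlet Laplacian $-\Delta_\O$. If $B$ is a ball with $T(B)=T(\O)$, then
\begin{equation}\label{e1}
\lambda_1(B)\le\lambda_1(\O)\le\frac{|\O|}{T(\O)} .
\end{equation}
The upper bound is P\'olya's \cite{PS}. Van den Berg, Ferone, Nitsch and Trombetti \cite{BFNT} showed, by perforating a cube, that its constant is optimal for $m\ge2$. The optimal constants for convex sets were found recently \cite{De}, \cite{Sh}. The lower bound was conjectured by P\'olya and Szeg\H{o} and proved by Kohler-Jobin \cite{KJ1}. See \cite{Br}, \cite{Vi} and \cite{Am} for extensions, for another proof, and for stability respectively. Saint-Venant's inequality states that $|B|\le|\O|$. So the lower bound in \eqref{e1} is stronger than the Faber--Krahn inequality, and the ratio $|B|/|\O|$ can be arbitrarily small.

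The Faber--Krahn inequality is one of many consequences of a single estimate for the heat kernel. Throughout, functions are extended by $0$ outside their domains, comparison balls are centred at the origin, and $\omega_m$ is the measure of the unit ball. For $f\ge0$ we denote by $f^*$ its decreasing rearrangement on $(0,\infty)$, and we put $f^\sharp(x)=f^*(\omega_m|x|^m)$. If $\O^\sharp$ is the ball with measure $|\O|$, then by \cite{BLL}, \cite{Ba},
\begin{equation}\label{e2}
\iint_{\O\times\O}p_\O(x,y;t)g(x)f(y)\le\iint_{\O^\sharp\times\O^\sharp}p_{\O^\sharp}(x,y;t)g^\sharp(x)f^\sharp(y),\qquad f,g\ge0 .
\end{equation}
This contains the concentration form of Talenti's theorem \cite{Ta}, \cite{ALT}, and the isoperimetric inequalities for exit times and their moments \cite{AS}, \cite{KMM}. It is natural to ask whether a kernel inequality also lies behind Kohler-Jobin's theorem. One cannot just replace $\O^\sharp$ by $B$ in \eqref{e2}, since $f=g=1$ and $t\downarrow0$ would give $|\O|\le|B|$. We show that one can do so after integrating over any half-line of times.

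We prove this not only for Brownian motion. Let $(X_r,r\ge0;\P_x,x\in\R^m)$ be a L\'evy process such that $X_r-X_0$ has a symmetric decreasing density $k_r$ for every $r>0$. The isotropic stable and relativistic stable processes are examples. Put $\tau_A=\inf\{r>0:X_r\notin A\}$, and
\begin{equation*}
G^t_\O f(x)=\E_x\int_{t\wedge\tau_\O}^{\tau_\O}f(X_r)\,dr,\qquad T_X(\O)=\int_\O\E_x[\tau_\O]\,dx .
\end{equation*}
So $G_\O=G_\O^0$ is the Green operator. We denote the bottom of the spectrum of minus the generator of the killed process by $\lambda_X(\O)$. For Brownian motion, always taken with generator $\Delta$, the kernel of $G_\O^t$ is $\int_t^\infty p_\O(x,y;r)\,dr$, and $T_X=T$.

Our main result, in which $|\O|$ may be infinite, reads as follows.

\begin{theorem}\label{the1}
Let $\O\subset\R^m$ be open, and let $B$ be a ball with $T_X(\O)\le T_X(B)$. Then for all $t\ge0$ and all non-negative $f,g\in\Leb^2(\O)$,
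\begin{equation}\label{e3}
\int_\O g\,G^t_\O f\le\int_B g^\sharp\,G^t_Bf^\sharp .
\end{equation}
\end{theorem}

The hypothesis on $B$ is necessary, as one sees by taking $t=0$ and $f=g\uparrow1$. Note that the parts of $f^\sharp$ and $g^\sharp$ lying outside $B$ are discarded in \eqref{e3}.

\begin{corollary}\label{cor1}
Let $\O$ and $B$ be as in Theorem \ref{the1}.
\begin{itemize}
\item[\textup{(i)}] For non-negative $f\in\Leb^2(\O)$ and $s>0$,
$$\int_0^s(G_\O f)^*\le\int_0^s(G_Bf^\sharp)^*.$$
Hence $\|G_\O\|_{\Leb^p\to\Leb^q}\le\|G_B\|_{\Leb^p\to\Leb^q}$ for all $1\le p,q\le\infty$.
\item[\textup{(ii)}] $\lambda_X(\O)\ge\lambda_X(B)$.
\item[\textup{(iii)}] If $T_X(\O)=T_X(B)$, and if $\Psi\in C^1[0,\infty)$ is convex with $\Psi(0)=0$, then
$$\int_\O\E_x[\Psi(\tau_\O)]\,dx\le\int_B\E_x[\Psi(\tau_B)]\,dx .$$
\end{itemize}
\end{corollary}

To obtain (i) we take for $g$ the indicator of a set of measure at most $s$. Part (ii) is the case $p=q=2$. Letting $f=g\uparrow 1$ in \eqref{e3} gives $\int_\O\E_x[(\tau_\O-t)_+]\le\int_B\E_x[(\tau_B-t)_+]$. This implies (iii), since $\Psi(\tau)=\Psi'(0)\tau+\int_0^\infty(\tau-t)_+\,d\Psi'(t)$.

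Some cases of \eqref{e3} with $t=0$ are known. For the Laplacian, the case $f=g$ can be derived from Kohler-Jobin's rearrangement \cite{KJ3}, \cite{Br}. The case $f=1$ compares the two torsion functions. Comparisons of that kind go back to Kohler-Jobin \cite{KJ2} and, for eigenfunctions, to Chiti \cite{Ch}. Brandolini, de Bonis, Ferone, Piscitelli and Volzone \cite{BB} proved one for the fractional Laplacian on bounded Lipschitz sets, and deduced Corollary \ref{cor1}(ii) for that operator. See \cite{CFMW} for the $p$-Laplacian, and \cite{BM} for L\'evy processes under a constraint on the measure. To our knowledge \eqref{e3} for $t>0$ is new even for Brownian motion, and Corollary \ref{cor1}(ii) is new for processes which are not stable.

The method is not variational, and it applies to operators which are not self-adjoint. Let $|\O|<\infty$. Let $A$, $b$, $V$ be real, bounded and measurable on $\O$, with $A\xi\cdot\xi\ge|\xi|^2$ for $\xi\in\R^m$, $\textup{div}\,b=0$ in the sense of distributions, and $V\ge0$. The matrix $A$ need not be symmetric. Let
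\begin{equation}\label{e4}
Lu=-\textup{div}(A\,Du)+b\cdot Du+Vu
\end{equation}
act in $\Leb^2(\O)$ with form domain $H_0^1(\O)$. For $\alpha<\lambda_1(\O)$ we put $T(L;\alpha)=\int_\O(L-\alpha)^{-1}1$.

\begin{theorem}\label{the2}
Let $B$ be a ball, let $\alpha<\min\{\lambda_1(\O),\lambda_1(B)\}$, and suppose that $T(L;\alpha)\le T(-\Delta_B;\alpha)$. Then for all $t\ge0$ and all non-negative $f,g\in\Leb^2(\O)$,
\begin{equation}\label{e5}
\int_t^\infty dr\,e^{\alpha r}\int_\O g\,e^{-rL}f\le\int_t^\infty dr\,e^{\alpha r}\int_Bg^\sharp\,e^{r\Delta_B}f^\sharp .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor2}
If $T(B)=T(L;0)$, then every eigenvalue $z\in\mathbb C$ of $L$ satisfies $\textup{Re}\,z\ge\lambda_1(B)$.
\end{corollary}

Indeed, $L\varphi=z\varphi$ implies that $e^{-r\,\textup{Re}\,z}|\varphi|\le e^{-rL}|\varphi|$, and we apply \eqref{e5} with $t=\alpha=0$ and $f=g=|\varphi|$. Exit times for incompressible flows in sets of given measure were studied in \cite{INRZ}.

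Returning to the Laplacian, we find that both halves of \eqref{e1} are the limits as $t\to\infty$ of bounds which hold at all times.

\begin{theorem}\label{the3}
If $|\O|<\infty$ and $T(B)=T(\O)$, then for all $t>0$,
\begin{equation}\label{e6}
T(\O)\,e^{-t|\O|/T(\O)}\le\int_t^\infty H_\O(r)\,dr\le\int_t^\infty H_B(r)\,dr .
\end{equation}
The second inequality is strict unless $\O$ is a ball up to a set of capacity zero.
\end{theorem}

The first inequality in \eqref{e6} is elementary. The second has the following consequence for the moments $T_a(\O)=\int_\O\E_x[\tau_\O^a]\,dx$ of the Brownian exit time. Inequalities of P\'olya type for these moments are in \cite{DLM}.

\begin{corollary}\label{cor3}
Among open sets of finite measure, the scale independent ratio $T_a(\O)\,T(\O)^{-(m+2a)/(m+2)}$ is maximised by balls if $a>1$, and is minimised by balls if $0<a<1$. Up to sets of capacity zero there are no other extremal sets.
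\end{corollary}

This follows from Theorem \ref{the3}, since $\tau^a=a(a-1)\int_0^\infty t^{a-2}(\tau-t)_+\,dt$ for $a>1$, and $\tau^a=a(1-a)\int_0^\infty t^{a-2}(\tau-(\tau-t)_+)\,dt$ for $0<a<1$. The inequalities for $a=2$ and for $a<1$ can also be read off from the comparisons of torsion functions in \cite{KJ2}, \cite{CFMW}.

Our last result has the eigenvalue as the constraint.

\begin{theorem}\label{the4}
If $|\O|<\infty$, and if $B$ is a ball with $\lambda_1(B)=\lambda_1(\O)=\lambda$, then for all $t>0$,
\begin{equation}\label{e7}
\int_0^te^{\lambda r}H_\O(r)\,dr\ge\int_0^te^{\lambda r}H_B(r)\,dr .
\end{equation}
\end{theorem}

Three classical results are contained in \eqref{e7}. Dividing by $t$ and letting $t\downarrow0$ gives the Faber--Krahn inequality. Dividing by $t$ and letting $t\to\infty$ gives, for connected $\O$, the Payne--Rayner inequality \cite{PR}, \cite{KJ2} for the $\Leb^1$ norm of the first eigenfunction. Integrating against $\lambda e^{-\lambda t}dt$ gives Kohler-Jobin's inequality. We have not been able to decide whether $H_\O(t)\ge H_B(t)$ for every $t$ under the hypotheses of Theorem \ref{the4}.

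The proofs of Theorems \ref{the1} and \ref{the2} rest on one idea, which we describe for the Laplacian. The solution $u$ of the heat equation in $\O$ cannot be compared with the Dirichlet solution in the small ball $B$. It can, however, be compared with the radial solution $\bar u$ in $B$ whose boundary temperature is adjusted so that $\int_B\bar u=\int_\O u$ at all times. We have no control over the sign of that temperature. So we pass to potentials, and let $\eta$ be the radial solution of $-\Delta\eta=\bar u$ with $\int_B\eta=\int_\O G_\O u$. Then $\eta$ solves the heat equation too, and its boundary value is
$$\frac1{|B|}\bigg(\int_\O u\,v_\O-\int_B\bar u\,v_B\bigg).$$
The hypothesis $T(\O)\le T(B)$ makes this non-positive, and the maximum principle applies to $\eta$. For jump processes a multiple of the surface measure on $\partial B$ plays the part of the boundary temperature.

Theorem \ref{the1} is proved in Section \ref{sec2}, and Theorem \ref{the2} in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorems \ref{the3} and \ref{the4}.

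\section{Proof of Theorem \ref{the1}}\label{sec2}

We fix the notation for concentrations in Section \ref{2.1}. In Section \ref{2.2} we prove the analogue of \eqref{e3} for random walks, and in Section \ref{2.3} we pass to continuous time. The standard facts on rearrangements which we use can be found in \cite{LL} and \cite{Ke}.

\subsection{Comparison of concentrations}\label{2.1}

Let $B$ be a fixed open ball, and let $B_s$ be the closed ball with measure $s$. Let $\mathcal M$ be the space of finite, signed, radial measures on $\overline B$. It contains the radial functions in $\Leb^1(B)$, and the uniform probability measure $\sigma$ on $\partial B$. For an integrable function $u\ge0$ and $\mu\in\mathcal M$ we write
\begin{equation*}
u\preceq\mu\qquad\textup{if}\qquad\int_0^su^*\le\mu(B_s)\quad\textup{for all }0<s<|B| .
\end{equation*}
Here $\mu$ need not be positive or decreasing, and adding a multiple of $\sigma$ to $\mu$ does not affect the relation.

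\begin{lemma}\label{lem1}
Let $u,v\in\Leb^2(\R^m)$ be non-negative and integrable, and let $\bar v\in\Leb^2(B)$ be radial, with $v\preceq\bar v$ and $\int v\le\int_B\bar v$.
\begin{itemize}
\item[\textup{(i)}] We have $\int uv\le\int_0^\infty u^*v^*\le\int_Bu^\sharp\bar v$.
\item[\textup{(ii)}] If $\bar v$ is bounded, non-negative and symmetric decreasing, and if $u\preceq\bar u$ for a radial $\bar u\in\Leb^1(B)$, then $\int_Bu^\sharp\bar v\le\int_B\bar u\bar v$.
\end{itemize}
\end{lemma}

{\it Proof.}
The first inequality in (i) is the Hardy--Littlewood inequality. The hypotheses give $\int_0^sv^*\le\int_{B_s}\bar v$ for all $s>0$. The second inequality follows, since $u^\sharp$ is a superposition, with positive weights, of the indicators of the balls $B_s$. Part (ii) follows by writing $\bar v$ as such a superposition with $s\le|B|$.
\qed

\subsection{An inequality for convolution operators}\label{2.2}

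Let $k$ be a strictly positive, symmetric decreasing function with $\int_{\R^m}k=1$. For a bounded open set $U$ and $u\in\Leb^1(U)$ we put $K_Uu=\one_U\,(k*u)$. The norm of $K_U$ on $\Leb^p(U)$, $1\le p\le\infty$, is at most $\theta_U=\int_{U^\sharp}k<1$. Define
\begin{equation*}
w_U=(1-K_U)^{-1}\one_U,\qquad S(U)=\int_Uw_U .
\end{equation*}
The formula $K_B\mu=\one_B\,(k*\mu)$ extends $K_B$ to $\mathcal M$. The extension preserves positivity, takes values in $\Leb^1(B)$, and has norm at most $\theta_B$. Convolutions of symmetric decreasing functions are symmetric decreasing. Hence $w_B=\sum_{n\ge0}K_B^n\one_B$ is bounded and symmetric decreasing. On $B$ it equals the continuous function $1+k*w_B$, whose value on $\partial B$ we denote by $\kappa\ge1$.

For $\mu\in\mathcal M$ we have $\int(1+k*w_B)\,d(\mu-K_B\mu)=\mu(\overline B)$, since $k$ is even. Therefore, for radial $F\in\Leb^1(B)$ and $\beta\in\R$,
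\begin{equation}\label{a1}
(1-K_B)\mu=F+\beta\sigma\qquad\textup{implies}\qquad\mu(\overline B)=\int_BFw_B+\beta\kappa .
\end{equation}

\begin{lemma}\label{lem2}
Let $u\in\Leb^1(U)$ be non-negative, and let $\mu\in\mathcal M$ satisfy $\int_Uu\le\mu(\overline B)$.
\begin{itemize}
\item[\textup{(i)}] If $u\preceq\mu$, then $K_Uu\preceq K_B\mu$.
\item[\textup{(ii)}] If $(1-K_U)u\ge0$ and $(1-K_U)u\preceq(1-K_B)\mu$, then $u\preceq\mu$.
\end{itemize}
\end{lemma}

{\it Proof.}
The function $W(s)=\int_0^su^*-\mu(B_s)$ is bounded, and $W(s)\le0$ for $s\ge|B|$. Let $M=\sup_{s>0}W(s)_+$, and fix $0<s<|B|$. The function $\psi=k*\one_{B_s}$ is continuous, symmetric decreasing, and vanishes at infinity. So $\psi=\int\one_{B_\rho}\,\nu(d\rho)$, where $\nu$ is a positive measure on $(0,\infty)$ with total mass $\psi(0)\le\theta_B$. By Riesz's rearrangement inequality, $\int_Ek*u\le\int\psi u^\sharp$ whenever $|E|=s$. Since $(K_B\mu)(B_s)=\int\psi\,d\mu$, we obtain
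\begin{equation}\label{a2}
\int_0^s(K_Uu)^*-(K_B\mu)(B_s)\le\int W(\rho)\,\nu(d\rho)\le\theta_BM .
\end{equation}
In case (i) we have $M=0$, and the assertion follows. In case (ii) we use that
$$\int_0^su^*\le\int_0^s\big((1-K_U)u\big)^*+\int_0^s(K_Uu)^* .$$
Together with \eqref{a2} this gives $W(s)\le\theta_BM$ for $0<s<|B|$. Hence $M\le\theta_BM$, and $M=0$.
\qed

\begin{lemma}\label{lem3}
If $S(U)\le S(B)$, then for all $n=0,1,\dots$ and all non-negative $f,g\in\Leb^2(U)$,
\begin{equation}\label{a3}
\sum_{j\ge n}\int_Ug\,K_U^jf\le\sum_{j\ge n}\int_Bg^\sharp\,K_B^j(f^\sharp\one_B) .
\end{equation}
\end{lemma}

{\it Proof.}
By Lemma \ref{lem2}(ii) and the hypothesis,
\begin{equation}\label{a4}
w_U\preceq w_B,\qquad\int_Uw_U\le\int_Bw_B .
\end{equation}
Let $u_n=K_U^nf$, and let $\xi_n=\sum_{j\ge n}u_j=(1-K_U)^{-1}u_n$. We define $\bar u_n\in\Leb^1(B)$ and $\mu_n\in\mathcal M$ recursively by
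\begin{equation*}
\bar u_0=f^\sharp\one_B,\qquad\mu_n=\bar u_n+\gamma_n\sigma,\qquad\bar u_{n+1}=K_B\mu_n,
\end{equation*}
where $\gamma_n\in\R$ is chosen so that $\mu_n(\overline B)=\int_Uu_n$. Since $u_0\preceq\bar u_0$, Lemma \ref{lem2}(i) and induction give
\begin{equation}\label{a5}
u_n\preceq\bar u_n,\qquad n\ge0 .
\end{equation}

Next put
\begin{equation*}
\beta_n=\frac1\kappa\bigg(\int_Uu_nw_U-\int_B\bar u_nw_B\bigg),\qquad\eta_n=(1-K_B)^{-1}(\bar u_n+\beta_n\sigma).
\end{equation*}
By \eqref{a4}, \eqref{a5} and both parts of Lemma \ref{lem1},
\begin{equation}\label{a6}
\beta_n\le0 .
\end{equation}
By \eqref{a1} and the symmetry of $K_U$ we have $\eta_n(\overline B)=\int_Uu_nw_U=\int_U\xi_n$. So \eqref{a5} and Lemma \ref{lem2}(ii) yield
\begin{equation}\label{a7}
\xi_n\preceq\eta_n,\qquad\int_U\xi_n=\eta_n(\overline B).
\end{equation}

We now find the equation satisfied by the sequence $(\eta_n)$. From the definitions,
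\begin{equation*}
(1-K_B)(\eta_n-\eta_{n+1}-\mu_n)=(\beta_n-\beta_{n+1}-\gamma_n)\sigma .
\end{equation*}
The measure $\eta_n-\eta_{n+1}-\mu_n$ has total mass $\int_U(\xi_n-\xi_{n+1}-u_n)=0$. By \eqref{a1} the coefficient of $\sigma$ above vanishes, and hence so does that measure. Therefore
\begin{equation*}
\eta_{n+1}=\eta_n-\mu_n=K_B\eta_n+(\beta_n-\gamma_n)\sigma=K_B\eta_n+\beta_{n+1}\sigma .
\end{equation*}
By \eqref{a6} we conclude that $\eta_{n+1}\le K_B\eta_n$ and $\eta_0\le(1-K_B)^{-1}\bar u_0$ as measures. Thus $\eta_n\le\xi_n^B$, where $\xi_n^B=\sum_{j\ge n}K_B^j\bar u_0$. By \eqref{a7}, $\xi_n\preceq\xi_n^B$ and $\int_U\xi_n\le\int_B\xi_n^B$. Lemma \ref{lem1}(i) now gives $\int_Ug\xi_n\le\int_Bg^\sharp\xi_n^B$, which is \eqref{a3}.
\qed

\subsection{Proof of Theorem \ref{the1}}\label{2.3}

As in \cite{AS} and \cite{BM}, we observe the process at discrete times. Let $h\in\{1,\frac12,\frac14,\dots\}$, and take $k=k_h$ in Section \ref{2.2}. This function is strictly positive, since a non-degenerate infinitely divisible law has unbounded support \cite[Section 24]{Sa}. For a bounded open set $U$ let $\tau_U^h=h\min\{j\ge0:X_{jh}\notin U\}$. Then
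\begin{equation}\label{a8}
K_U^jf(x)=\E_x[f(X_{jh});\,jh<\tau_U^h],\qquad hS(U)=\int_U\E_x[\tau_U^h]\,dx .
\end{equation}
For starting points in $U$ we have $\tau_U\le\tau_U^h\le\tau_U^1$, and $\sup_x\E_x[\tau_U^1]<\infty$ because $\theta_U<1$. The paths are right-continuous. So, as $h\downarrow0$, the times $\tau_U^h$ decrease to a limit in $[\tau_U,\tau_{\overline U}]$.

For the ball this limit equals $\tau_B$ almost surely. Indeed, if $y\notin B$, then $\P_y[X_r\notin\overline B]\ge\frac12$ for all $r>0$, by symmetry. Hence $\P_y[\tau_{\overline B}=0]=1$ by Blumenthal's zero-one law, and $\tau_{\overline B}=\tau_B$ by the strong Markov property.

Suppose first that $f$ and $g$ are continuous with compact support in $\O$. Then $f^\sharp$ is bounded and continuous. Let $U$ be a bounded open set containing both supports, with $\overline U\subset\O$. The set $\O\setminus\overline U$ is open and non-empty, and $\E_x[\tau_\O]>0$ on it. So by \eqref{a8} and dominated convergence,
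\begin{equation*}
\lim_{h\downarrow0}hS(U)\le\int_U\E_x[\tau_\O]\,dx<T_X(\O)\le T_X(B)=\lim_{h\downarrow0}hS(B).
\end{equation*}
Hence Lemma \ref{lem3} applies for all small $h$. With $n=\lceil t/h\rceil$ it reads
\begin{equation*}
\int_Udx\,g(x)\,\E_x\bigg[h\sum_{t\le jh<\tau_U^h}f(X_{jh})\bigg]\le\int_Bdx\,g^\sharp(x)\,\E_x\bigg[h\sum_{t\le jh<\tau_B^h}f^\sharp(X_{jh})\bigg].
\end{equation*}
The functions $r\mapsto f(X_r)$ and $r\mapsto f^\sharp(X_r)$ are bounded and have one-sided limits everywhere, so they are locally Riemann integrable. Letting $h\downarrow0$, we obtain by dominated convergence that
$$\int_Ug\,G_U^tf\le\int_Bg^\sharp G_B^tf^\sharp .$$
We now let $U$ increase to $\O$. Then $\tau_U\uparrow\tau_\O$ almost surely, by the quasi-left-continuity of $X$. This proves \eqref{e3} for such $f$ and $g$.

General $f$ and $g$ are limits of such functions, in $\Leb^2(\O)$ and almost everywhere. The right-hand side of \eqref{e3} converges, since rearrangement is a contraction in $\Leb^2$ and $G_B^t$ is bounded on $\Leb^2(B)$. The operator $G_\O^t$ has a non-negative integral kernel, so Fatou's lemma applies to the left-hand side.
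\qed

\section{Proof of Theorem \ref{the2}}\label{sec3}

Let $\mathfrak a(u,w)=\int_\O(A\,Du\cdot Dw+w\,b\cdot Du+Vuw)$ be the form of $L$. Since $\textup{div}\,b=0$, we have $\mathfrak a(u,u)\ge\int_\O|Du|^2$. So for $c>-\lambda_1(\O)$ the operator $L+c$ is invertible. Testing with the negative part of a solution shows that its inverse preserves positivity. The adjoint $L'$ is again of the form \eqref{e4}, with $A^{\rm T}$ and $-b$ in place of $A$ and $b$.

Let $I(s)=m\omega_m^{1/m}s^{1-1/m}$ be the perimeter of $B_s$. The next lemma is the standard differential inequality of \cite{Ta}, \cite{ALT}. We include a proof which covers both signs of $c$.

\begin{lemma}\label{lem4}
Let $c>-\lambda_1(\O)$, let $F\in\Leb^2(\O)$ be non-negative, and let $u=(L+c)^{-1}F$. Then $u^*$ is locally absolutely continuous on $(0,\infty)$, and for almost every $s>0$,
\begin{equation}\label{b1}
-I(s)^2(u^*)'(s)\le\Phi(s),\qquad\textup{where }\ \Phi(s)=\int_0^s(F^*-cu^*).
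\end{equation}
\end{lemma}

{\it Proof.}
By the P\'olya--Szeg\H{o} inequality $u^\sharp\in H^1(\R^m)$, which gives the first assertion. Put $y=-(u^*)'$. For $0<s_1<s_2$ let $w=\min\{(u-u^*(s_2))_+,\,u^*(s_1)-u^*(s_2)\}$. The field $w\,Du$ is the gradient of a function in $H_0^1(\O)$. So the drift term in $\mathfrak a(u,w)$ vanishes, and $\mathfrak a(u,w)\ge\int_\O|Dw|^2$. Also $\int uw=\int u^*w^*$. The P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities give
\begin{equation*}
\int_{s_1}^{s_2}I^2y^2\le\int_\O|Dw|^2\le\int_\O(F-cu)w\le\int_0^\infty(F^*-cu^*)w^*=\int_{s_1}^{s_2}\Phi y .
\end{equation*}
This proves \eqref{b1} almost everywhere on $\{y>0\}$. It remains to show that $\Phi\ge0$ everywhere. By continuity this holds at $0$ and on the support of $y\,ds$. On each complementary interval $u^*$ is constant, and so $\Phi$ is concave. On the unbounded one $u^*=0$, and so $\Phi$ is non-decreasing. Hence $\Phi\ge0$ on these intervals too.
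\qed

\begin{lemma}\label{lem5}
Let $c$, $F$ and $u$ be as in Lemma \ref{lem4}, and suppose that $c>-\lambda_1(B)$. If $\bar u\in H^2(B)$ is radial, with $F\preceq-\Delta\bar u+c\bar u$ and $\int_\O u\le\int_B\bar u$, then $u\preceq\bar u$.
\end{lemma}

{\it Proof.}
By the divergence theorem, $\int_{B_s}\Delta\bar u=I(s)^2\frac{d^2}{ds^2}\int_{B_s}\bar u$. So by Lemma \ref{lem4}, the function $W(s)=\int_0^su^*-\int_{B_s}\bar u$ satisfies
\begin{equation*}
-W''+cI^{-2}W\le0\ \textup{ on }(0,|B|),\qquad W(0)=0,\qquad W(|B|)\le0 .
\end{equation*}
We have $W\in H^1(0,|B|)$, and $s/I(s)$ is bounded on $(0,|B|)$. By Hardy's inequality we may therefore test with $W_+\in H_0^1(0,|B|)$. This gives
\begin{equation}\label{b2}
\int_0^{|B|}\big((W_+')^2+cI^{-2}W_+^2\big)\le0 .
\end{equation}
Let $\varphi>0$ be a first Dirichlet eigenfunction of $B$, and let $Z(s)=\int_{B_s}\varphi$. Then $Z>0$ and $-Z''=\lambda_1(B)I^{-2}Z$. Hence for $\psi\in C_c^\infty(0,|B|)$,
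$$\int_0^{|B|}\big((\psi')^2-\lambda_1(B)I^{-2}\psi^2\big)=\int_0^{|B|}Z^2\big((\psi/Z)'\big)^2\ge0 .$$
By density the left-hand side is non-negative for $\psi=W_+$. Since $c+\lambda_1(B)>0$, this and \eqref{b2} force $W_+=0$.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{the2}.}
For $c>-\lambda_1(B)$ let $\zeta_c$ be the solution of $-\Delta\zeta+c\zeta=0$ in $B$ with $\zeta=1$ on $\partial B$. It is radial and positive. For radial $F\in\Leb^2(B)$, the radial solutions of $-\Delta\bar u+c\bar u=F$ in $H^2(B)$ are
\begin{equation}\label{b3}
\bar u=(-\Delta_B+c)^{-1}F+\beta\zeta_c,\qquad\beta=\bar u|_{\partial B}\in\R .
\end{equation}
In particular, exactly one of them has a prescribed integral over $B$.

Let $w=(L'-\alpha)^{-1}1$ and $\bar w=(-\Delta_B-\alpha)^{-1}1$. Since $-\Delta\bar w=1+\alpha\bar w=\zeta_{-\alpha}>0$, the function $\bar w$ is positive, bounded and symmetric decreasing. We have $\int_\O w=T(L;\alpha)$. So the hypothesis and Lemma \ref{lem5}, applied to $L'$, give
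\begin{equation}\label{b4}
w\preceq\bar w,\qquad\int_\O w\le\int_B\bar w .
\end{equation}

Fix $h>0$, and put
$$u_n=(1+h(L-\alpha))^{-n}f,\qquad\xi_n=(L-\alpha)^{-1}u_n .$$
Then $\xi_{n-1}-\xi_n=hu_n$. Let $\bar u_0=f^\sharp\one_B$. Define radial functions $\bar u_n$, $n\ge1$, and $\eta_n$, $n\ge0$, in $H^2(B)$ by
\begin{align*}
\bar u_n+h(-\Delta-\alpha)\bar u_n&=\bar u_{n-1},&\int_B\bar u_n&=\int_\O u_n,\\
(-\Delta-\alpha)\eta_n&=\bar u_n,&\int_B\eta_n&=\int_\O\xi_n .
\end{align*}
Lemma \ref{lem5} with $c=h^{-1}-\alpha$ gives $u_n\preceq\bar u_n$, by induction. The same lemma with $c=-\alpha$ then gives $\xi_n\preceq\eta_n$. Let $\beta_n$ be the boundary value of $\eta_n$. We integrate \eqref{b3} over $B$, and use \eqref{b4} and Lemma \ref{lem1}, to obtain
\begin{equation}\label{b5}
-\beta_n\int_B\zeta_{-\alpha}=\int_B\bar u_n\bar w-\int_\O u_nw\ge\int_0^\infty u_n^*(\bar w^*-w^*)\ge0 .
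\end{equation}

The functions $\eta_{n-1}-\eta_n$ and $h\bar u_n$ have the same image under $-\Delta-\alpha$, and the same integral. So they are equal, that is, $\eta_n+h(-\Delta-\alpha)\eta_n=\eta_{n-1}$. Put $J=(1+h(-\Delta_B-\alpha))^{-1}$, and $\xi_n^B=J^n(-\Delta_B-\alpha)^{-1}\bar u_0$. By \eqref{b3},
\begin{equation}\label{b6}
\eta_0=\xi_0^B+\beta_0\zeta_{-\alpha},\qquad\eta_n=J\eta_{n-1}+\beta_n\zeta_{1/h-\alpha}.
\end{equation}
Since $J$ preserves positivity, \eqref{b5} and \eqref{b6} imply that $\eta_n\le\xi_n^B$. Hence $\xi_n\preceq\xi_n^B$ and $\int_\O\xi_n\le\int_B\xi_n^B$. By Lemma \ref{lem1}(i),
\begin{equation}\label{b7}
\int_\O g\,\xi_n\le\int_Bg^\sharp\xi_n^B .
\end{equation}
For $n=0$ this is \eqref{e5} with $t=0$. For $t>0$ we take $h=t/n$ and let $n\to\infty$. By the exponential formula for contraction semigroups, $\xi_n$ converges in $\Leb^2(\O)$ to
$$e^{-t(L-\alpha)}(L-\alpha)^{-1}f=\int_t^\infty dr\,e^{\alpha r}e^{-rL}f ,$$
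and likewise for $\xi_n^B$. So \eqref{e5} follows from \eqref{b7}.
\qed

\section{Proofs of Theorems \ref{the3} and \ref{the4}}\label{sec4}

Let $\lambda_j$ be the Dirichlet eigenvalues of $\O$, with orthonormal eigenfunctions $\varphi_j$, where $\varphi_1\ge0$. Put $c_j=(\int_\O\varphi_j)^2$. Then $c_1>0$, and
\begin{equation}\label{c1}
H_\O(t)=\sum_jc_je^{-t\lambda_j},\qquad\sum_jc_j=|\O|,\qquad\sum_j\frac{c_j}{\lambda_j}=T(\O).
\end{equation}

\noindent{\it Proof of Theorem \ref{the3}.}
The first inequality in \eqref{e6} is Jensen's inequality for the function $\lambda\mapsto e^{-t\lambda}$ and the probability weights $c_j/(\lambda_jT(\O))$. The second is \eqref{e5} with $L=-\Delta_\O$, $\alpha=0$ and $f=g=1$.

Suppose that $\O$ is not a ball up to a set of capacity zero. Then Saint-Venant's inequality is strict \cite{BD}, and so $|B|<|\O|$. We follow Section \ref{sec3} with the above data, so that $w=v_\O$ and $\bar w=v_B$. Let $W(s)=\int_0^s(v_B^*-v_\O^*)$. For $|B|\le s<|\O|$ we have $W(s)=\int_s^{|\O|}v_\O^*>0$. On $(0,|B|)$ the function $W$ is concave by Lemma \ref{lem4}, and $W(0)=0$. Hence $W>0$ on $(0,|\O|)$.

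The functional $P(u)=\int_0^\infty u^*(v_B^*-v_\O^*)$ is continuous on the non-negative functions in $\Leb^2(\O)$. If moreover $u\in H_0^1(\O)\setminus\{0\}$, then $u^*$ is locally absolutely continuous and vanishes at $|\O|$, so that
$$P(u)=-\int_0^{|\O|}W\,(u^*)'>0 .$$
It follows that $\delta=\min\{P(e^{r\Delta_\O}1):t/2\le r\le t\}$ is positive.

Let $n$ be even, and let $h=t/n$. As $j\to\infty$, $(1+x/j)^{-j}\to e^{-x}$ uniformly for $x\ge0$. So by the spectral theorem, $P(u_j)\ge\delta/2$ for $n/2<j\le n$, provided $n$ is large. Since $\zeta_0=1$, \eqref{b5} gives $-\beta_j\ge\delta/(2|B|)$ for these $j$. Since $\zeta_{1/h}=1-J1$, we obtain from \eqref{b6} that
\begin{equation*}
\int_B\xi_n^B-\int_\O\xi_n\ge\sum_{n/2<j\le n}(-\beta_j)\int_BJ^{n-j}(1-J1)\ge\frac{\delta}{2|B|}\bigg(|B|-\int_BJ^{n/2}1\bigg).
\end{equation*}
Letting $n\to\infty$ yields
\begin{equation*}
\int_t^\infty\big(H_B(r)-H_\O(r)\big)\,dr\ge\frac{\delta}{2|B|}\big(|B|-H_B(t/2)\big)>0 .
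\end{equation*}
\qed

\medskip
\noindent{\it Proof of Theorem \ref{the4}.}
Let $0<\alpha<\lambda$. For a ball $B'$ with $\lambda_1(B')>\alpha$ we have $T(-\Delta_{B'};\alpha)=\int_0^\infty e^{\alpha r}H_{B'}(r)\,dr$. By \eqref{c1} and scaling this is a continuous function of the radius. It tends to $0$ with the radius, and it tends to infinity as $\lambda_1(B')\downarrow\alpha$. So we can choose $B'$ such that
\begin{equation}\label{c2}
\int_0^\infty e^{\alpha r}H_\O(r)\,dr=\int_0^\infty e^{\alpha r}H_{B'}(r)\,dr .
\end{equation}
Theorem \ref{the2} with $f=g=1$ gives, for all $t>0$,
\begin{equation}\label{c3}
\int_t^\infty e^{\alpha r}H_\O(r)\,dr\le\int_t^\infty e^{\alpha r}H_{B'}(r)\,dr .
\end{equation}
Comparing the rates of decay as $t\to\infty$, we find by \eqref{c1} that $\lambda_1(B')\le\lambda$. Hence $B\subset B'$, and $H_B\le H_{B'}$. Subtracting \eqref{c3} from \eqref{c2} now gives
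\begin{equation*}
\int_0^te^{\alpha r}H_\O(r)\,dr\ge\int_0^te^{\alpha r}H_{B'}(r)\,dr\ge\int_0^te^{\alpha r}H_B(r)\,dr .
\end{equation*}
We let $\alpha\uparrow\lambda$ to obtain \eqref{e7}.
\qed

\medskip
We close with an illustration of Corollary \ref{cor3} for $m=2$ and $a=3$, where it states that $T_3(\O)\le\frac{11}{8\pi}T(\O)^2$.

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|}
\hline
$\O$ & $T_3(\O)/T(\O)^2$\\
\hline
Disc & $\frac{11}{8\pi}\approx0.438$\\
\hline
Square & $\approx0.416$\\
\hline
Equilateral triangle & $\frac{3\sqrt3}{14}\approx0.371$\\
\hline
Two disjoint equal discs & $\frac{11}{16\pi}\approx0.219$\\
\hline
\end{tabular}
\end{center}

These values come from the identity $T_3(\O)=6\int_\O v_\O\,G_\O v_\O$. For the unit disc, $v_\O=(1-|x|^2)/4$ and $G_\O v_\O=(3-4|x|^2+|x|^4)/64$. For the triangle of height $1$, with barycentric coordinates $b_1,b_2,b_3$, we have $v_\O=b_1b_2b_3$ and $G_\O v_\O=b_1b_2b_3(b_1b_2+b_2b_3+b_3b_1)/12$. For the square we summed the series $T_3=6\sum_jc_j\lambda_j^{-3}$.

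\end{document}
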